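\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{Cancellation-free formulas and sharp norm bounds for products of free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give formulas for the moments and free cumulants of a product of $k$ free random variables. For positive variables the moment formula has no negative terms, and we determine exactly for which variances the same is true of the cumulant formula. This answers a question of Arizmendi and Vargas: all free cumulants of $\mu^{\boxtimes k}$ are positive once $k\geq(\sqrt{m_2}+m_1)/(\sqrt{m_2}-m_1)$, and this threshold is optimal. We also compute the right edge of the support of $\mu_1\boxtimes\dots\boxtimes\mu_k$ and obtain the optimal form of their bounds for it. The upper bound remains true for freeness with amalgamation. Further applications are a criterion for Kargin's asymptotics with non-identical factors and the optimal leading constant in the strong Haagerup inequality.
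\end{abstract}

\section{Introduction and statement of results}

The moments of a product of free random variables are determined by those of the factors, but its norm and the signs of its free cumulants are hard to read from these data. Arizmendi and Vargas \cite{AV} showed that the product $a=a_1\cdots a_k$ of free variables satisfies
\begin{equation}\label{AV}
\kappa_n(a)=\sum_{\pi\in NC_k(n)}\kappa_{Kr(\pi)}(a_1,\dots,a_k),\qquad
\tau(a^n)=\sum_{\pi\in NC^k(n)}\kappa_{Kr(\pi)}(a_1,\dots,a_k).
\end{equation}
The sums run over the $k$-equal and the $k$-divisible non-crossing partitions of $[kn]$, and $Kr$ is the Kreweras complement. For measures on $[0,L]$ with mean $1$ and variance at least $\sigma^2$, they deduced that the right edge $L_k$ of the support of $\mu_1\boxtimes\dots\boxtimes\mu_k$ obeys
\begin{equation}\label{AVbound}
\sigma^2k+1\leq L_k\leq 26eL(k+1).
\end{equation}
They also proved that each fixed free cumulant of $\mu^{\boxtimes k}$ is non-negative for large $k$, and asked whether all of them become positive.

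The difficulty in both problems is that the terms in (\ref{AV}) have both signs. We avoid it by expanding around the Bernoulli laws
\[\beta_s:=\frac{s}{1+s}\delta_0+\frac1{1+s}\delta_{1+s},\]
which have mean $1$ and variance $s$. For a variable $b$ with $\tau(b)=1$, let $\psi_b(z)=\sum_{r\geq1}\tau(b^r)z^r$ and
\[c_{n,j}(b):=\frac{n}{n-j}\,[z^n]\left(\frac{\psi_b(z)}{1+\tau(b^2)\psi_b(z)}\right)^{n-j},\qquad 0\leq j<n,\]
where $[z^n]$ extracts a coefficient. We always have $c_{n,0}=1$, and the other coefficients vanish when $b$ has law $\beta_s$. Our first result is an expansion in these coefficients.

\begin{theorem}\label{main}
Let $a_1,\dots,a_k$ be free random variables with $\tau(a_i)=1$ and $\kappa_2(a_i)=s_i$, and let $a=a_1\cdots a_k$. For non-negative integers $\mathbf j=(j_1,\dots,j_k)$ with sum $|\mathbf j|<n$, put
\[c_{\mathbf j}=\prod_{i=1}^kc_{n,j_i}(a_i),\qquad p_{\mathbf j}(w)=\prod_{i=1}^k(1+s_iw)^{n-j_i}.\]
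Then
\begin{align}
\kappa_n(a)&=\frac1n\sum_{|\mathbf j|<n}c_{\mathbf j}\,[w^{n-1-|\mathbf j|}]\,(1-w)^{n-2}p_{\mathbf j}(w),\label{cum}\\
\tau(a^n)&=\frac1n\sum_{|\mathbf j|<n}c_{\mathbf j}\,[w^{n-1-|\mathbf j|}]\,(1-w)^{-2}p_{\mathbf j}(w).\label{mom}
\end{align}
If the $a_i$ are positive, every term of (\ref{mom}) is non-negative. So is every term of (\ref{cum}), for all $n$, provided that
\begin{equation}\label{T}
\sum_{i=1}^k\frac{s_iw(1-w)}{1+s_iw}\geq1\quad\text{for some }w\in(0,1).
\end{equation}
\end{theorem}

Condition (\ref{T}) involves only the variances, and it cannot be weakened. Write $\mathcal M$ for the set of compactly supported probability measures on $[0,\infty)$ with mean $1$.

\begin{theorem}\label{positive}
For $s_1,\dots,s_k\geq0$, not all zero, the following are equivalent.

i) Condition (\ref{T}) holds.

ii) For all $\mu_i\in\mathcal M$ with $\Var(\mu_i)=s_i$, every free cumulant of $\mu_1\boxtimes\dots\boxtimes\mu_k$ is strictly positive.

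iii) Only finitely many free cumulants of $\beta_{s_1}\boxtimes\dots\boxtimes\beta_{s_k}$ are negative.

\noindent In this case $\kappa_n(\mu_1\boxtimes\dots\boxtimes\mu_k)\geq\kappa_n(\beta_{s_1}\boxtimes\dots\boxtimes\beta_{s_k})$ for all $n$.
\end{theorem}

Thus the question in \cite{AV} has an affirmative answer, with a threshold that does not depend on the size of the support (Corollary \ref{powers}).

The Bernoulli laws are also extremal for the support, and here we can replace (\ref{AVbound}) by an identity. For $\mu\in\mathcal M$, let $a$ be multiplication by $x$ on $L^2(\mu)$, let $P$ be the projection onto the constants, and put
\[B_\mu(w):=\|wa+(1-w)a^{1/2}Pa^{1/2}\|,\qquad 0<w\leq1.\]
Lemma \ref{B} expresses this function through the usual transforms of $\mu$.

\begin{theorem}\label{support}
Let $\mu_1,\dots,\mu_k\in\mathcal M$ be supported on $[0,L]$, with variances $s_i$. Put $V=\sum_is_i$ and $s=\max_is_i$. Then
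\begin{equation}\label{exact}
L_k=\min_{0<w\leq1}\frac1w\prod_{i=1}^kB_{\mu_i}(w),
\end{equation}
and
\begin{equation}\label{bounds}
eV-(e-1)s\;\leq\;L_k\;\leq\;\inf_{t>0}\,(L+t)e^{V/t}\;\leq\;eV+eL.
\end{equation}
For each $V>0$ and $L>1$, the infimum in (\ref{bounds}) equals the supremum of $L_k$ over all such families, with $k$ arbitrary. The coefficient $e$ of $V$ is optimal on both sides and, given it, so are the coefficients of $s$ and $L$.
\end{theorem}

In particular, the best constant in $L_k<CLk$ is $C=e$. Corollary \ref{fixedk} gives the optimal form of (\ref{AVbound}) for every $k$. The upper bounds in (\ref{bounds}) need neither positivity nor a trace, and they hold for freeness with amalgamation (Theorem \ref{amalg}).

For identical factors, linear growth of $L_k$ and the limit $L_k/V\to e$ are due to Kargin \cite{Kar,Kar2}; see \cite{DZ} for fractional powers. For two factors, a characterization of the edge under assumptions at the endpoints appears in \cite[Appendix D.3]{ZJVM}. Soong \cite{Soo} recently proved that $\boxtimes$ preserves the higher-order convex orders. This reduces the scalar extremal problems for moments and supports to two-point laws, and so offers another route to the inequalities (\ref{bounds}). It does not address free cumulants, the identity (\ref{exact}) or amalgamation.

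Linear combinations of products were estimated by Kemp and Speicher \cite{KeSp} and, with matrix coefficients, by de la Salle \cite{dlS}. Our method gives the optimal leading constant in their operator norm inequalities. For the free group it removes the factor $4^5$ from the bound in \cite{dlS}.

Section 2 collects the facts we need on transforms and free products. Theorems \ref{main} and \ref{positive} are proved in Section 3, and Theorem \ref{support} in Section 4. Section 5 contains examples, a necessary and sufficient condition for Kargin's limit, and the strong Haagerup inequality.

\section{Preliminaries}

\subsection{Transforms and free cumulants}

We refer to \cite{NiSp} for the basic notions. For a variable or a measure with moments $m_n$ and free cumulants $\kappa_n$, consider the formal series
\[\psi(z)=\sum_{n\geq1}m_nz^n,\qquad \eta(z)=\frac{\psi(z)}{1+\psi(z)}=\sum_{n\geq1}b_nz^n,\qquad C(z)=\sum_{n\geq1}\kappa_nz^n.\]
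The moment-cumulant formula is equivalent to
\begin{equation}\label{MC}
C\big(z(1+\psi(z))\big)=\psi(z).
\end{equation}
If $m_1\neq0$, put $\Sigma(w)=\eta^{\langle-1\rangle}(w)/w$, where the inverse is taken under composition. Voiculescu's theorem \cite{Voi87} states that $\Sigma_{ab}=\Sigma_a\Sigma_b$ for free $a,b$ with non-zero means. We also use Lagrange inversion: if $w=zF(w)$ and $F(0)\neq0$, then
\begin{equation}\label{Lag}
[z^n]\frac{w}{1-w}=\frac1n[w^{n-1}](1-w)^{-2}F(w)^n.
\end{equation}

Let $\mu$ be a compactly supported probability measure on $[0,\infty)$, and let $\ell(\mu)$ be the right edge of its support. Then $\psi_\mu$ has radius of convergence $1/\ell(\mu)$. The Boolean cumulants $b_n$ of $\mu$ are non-negative. Indeed, $b_1=m_1$, and inserting $1=P+P^\perp$ between the factors of $\langle a^n1,1\rangle$ gives $b_n=\langle(P^\perp aP^\perp)^{n-2}v,v\rangle$ for $n\geq2$, where $v=P^\perp a1$.

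If $X_1,\dots,X_k$ are $*$-free with respect to a faithful trace and $X_iX_i^*$ has law $\mu_i$, then $\|X_1\cdots X_k\|^2=\ell(\mu_1\boxtimes\dots\boxtimes\mu_k)$.

\subsection{Freeness with amalgamation}

Let $E:\cA\to\cB$ be a faithful conditional expectation of a unital $C^*$-algebra onto a unital subalgebra. For self-adjoint $a$, put $\Var(a)=E(a^2)-E(a)^2$. An intermediate $C^*$-algebra $\cC$ acts faithfully on the Hilbert $\cB$-module $L^2(\cC)$, its completion for the inner product $E(x^*y)$. On each such module we write $P$ for the projection induced by $E$, and $P^\perp=1-P$. This projection commutes with $\cB$, and $PxP=E(x)P$.

We recall the free product decomposition from \cite{Voi85}. Let $\cC$ be generated by $\cC_1$ and $\cC_2$, which are free over $\cB$. Then $L^2(\cC)$ is the direct sum of $\cB$ and the alternating tensor products of the modules $P^\perp L^2(\cC_i)$. Let $Q_i$ be the projection onto the products whose first factor has index $i$. Regrouping the summands gives
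\begin{equation}\label{Fock}
L^2(\cC)=L^2(\cC_1)\oplus\big(L^2(\cC_1)\otimes_{\cB}Q_2L^2(\cC)\big).
\end{equation}
Here $x\in\cC_1$ acts as $x\oplus(x\otimes1)$, while $P$ and $Q_2$ become $P\oplus0$ and $0\oplus(P\otimes1)$. The $*$-homomorphism $T\mapsto T\oplus(T\otimes1)$ therefore sends $P^\perp$ to $Q_1$. The same statements hold with the indices exchanged.

\section{Main Formulas}

The signs in (\ref{cum}) are controlled by the next proposition, which we prove in the Appendix. It is in the spirit of the barrier arguments of Marcus, Spielman and Srivastava \cite{MSS}.

\begin{proposition}\label{real}
Let $p$ be a real polynomial all of whose zeros are real. Suppose that $w_0>0$, that $p>0$ on $[0,w_0]$, and that $w_0p'(w_0)\geq mp(w_0)$ for an integer $m\geq0$. Then $[w^r]p>0$ for $0\leq r\leq m$.
\end{proposition}

\begin{lemma}\label{expand}
If $\tau(b)=1$ and $\kappa_2(b)=s$, then
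\[\Sigma_b(w)^{-n}\equiv\sum_{j=0}^{n-1}c_{n,j}(b)\,w^j(1+sw)^{n-j}\pmod{w^n}.\]
If $b$ is positive, then $c_{n,j}(b)\geq0$ for all $j<n$.
\end{lemma}

\begin{proof}
Put $w=\eta_b(z)$ and
\[v=\frac{w}{1+sw}=\frac{\psi_b(z)}{1+\tau(b^2)\psi_b(z)}.\]
Each of $z,w,v$ is an invertible formal series in the others, and $1/\Sigma_b(w)=w/z=(1+sw)v/z$. For $j<n$, a change of variable in the residue gives
\[[v^j](v/z)^n=\operatorname{Res}z^{-n}v^{n-j-1}\,dv=\frac1{n-j}\operatorname{Res}z^{-n}\frac{d(v^{n-j})}{dz}\,dz=c_{n,j}(b).\]
Multiplying the expansion of $(v/z)^n$ by $(1+sw)^n$ proves the congruence.

Now let $b$ be positive with law $\mu$. The measure $d\hat\mu(x)=x\,d\mu(x)$ is a probability measure on $[0,\infty)$ with mean $\tau(b^2)$, and $\psi_b(z)/z=1/(1-\eta_{\hat\mu}(z))$. Hence
\[\frac zv=\frac{z}{\psi_b(z)}+\tau(b^2)z=1-\sum_{r\geq2}b_r(\hat\mu)z^r.\]
Since $b_r(\hat\mu)\geq0$, the series $v(z)$ and its powers have non-negative coefficients.
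\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F=\prod_i1/\Sigma_{a_i}$ and $w=\eta_a(z)$. Then $w=zF(w)$ and $\psi_a(z)=w/(1-w)$. With $\zeta=z/(1-w)$, Equation (\ref{MC}) becomes
\begin{equation}\label{zeta}
C_a(\zeta)=\frac w{1-w},\qquad w=\zeta(1-w)F(w).
\end{equation}
Two applications of (\ref{Lag}) give
\[\tau(a^n)=\frac1n[w^{n-1}](1-w)^{-2}F(w)^n,\qquad \kappa_n(a)=\frac1n[w^{n-1}](1-w)^{n-2}F(w)^n.\]
Expanding each factor of $F^n$ by Lemma \ref{expand}, we obtain (\ref{cum}) and (\ref{mom}).

If the $a_i$ are positive, then $c_{\mathbf j}\geq0$ and $s_i\geq0$, so the terms of (\ref{mom}) are non-negative. Suppose also that (\ref{T}) holds at $w_0$. The case $n=1$ is trivial, so let $n\geq2$. The polynomial $p=(1-w)^{n-2}p_{\mathbf j}$ has only real zeros and is positive on $[0,w_0]$. Since $s_iw_0/(1+s_iw_0)<1$,
\begin{align*}
\frac{w_0p'(w_0)}{p(w_0)}&=\sum_i(n-j_i)\frac{s_iw_0}{1+s_iw_0}-\frac{(n-2)w_0}{1-w_0}\\
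&\geq\frac n{1-w_0}-|\mathbf j|-\frac{nw_0}{1-w_0}=n-|\mathbf j|.
\end{align*}
By Proposition \ref{real}, the coefficient $[w^{n-1-|\mathbf j|}]p$ is strictly positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Assume i). The term $\mathbf j=0$ in (\ref{cum}) equals $\kappa_n(\beta_{s_1}\boxtimes\dots\boxtimes\beta_{s_k})$. We have just shown that it is strictly positive and that the other terms are non-negative. This proves ii) and the last assertion. Clearly ii) implies iii).

Suppose that iii) holds and i) fails. For the Bernoulli laws $F(w)=\prod_i(1+s_iw)$, and (\ref{zeta}) reads $\zeta=\phi(w):=w/((1-w)F(w))$. We have $\phi'(0)=1$, and the failure of (\ref{T}) means that
\[\frac{w\phi'(w)}{\phi(w)}=\frac1{1-w}-\sum_i\frac{s_iw}{1+s_iw}>0,\qquad 0<w<1.\]
Thus $\phi:[0,1)\to[0,\infty)$ has a real-analytic inverse. It follows that $C(\zeta)/\zeta=F(\phi^{\langle-1\rangle}(\zeta))$ continues analytically along $[0,\infty)$, where it is bounded and non-constant. By iii) and Pringsheim's theorem, its Taylor series has infinite radius of convergence. An entire series with finitely many negative coefficients is either a polynomial or grows faster than every polynomial on $[0,\infty)$. In neither case can it be bounded and non-constant there, a contradiction.
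\end{proof}

\begin{corollary}\label{powers}
Let $\mu$ be a compactly supported probability measure on $[0,\infty)$, not a point mass, with first moments $m_1,m_2$. All free cumulants of $\mu^{\boxtimes k}$ are strictly positive if
\[k\geq\frac{\sqrt{m_2}+m_1}{\sqrt{m_2}-m_1}.\]
For every smaller $k$, infinitely many are negative when $\mu$ is the two-point law with these moments and an atom at $0$.
\end{corollary}

\begin{proof}
After a dilation, $m_1=1$. Put $r=\sqrt{m_2}$ and $s=r^2-1$. The maximum of $sw(1-w)/(1+sw)$ on $(0,1)$ is $(r-1)/(r+1)$, attained at $w=1/(1+r)$. Now apply Theorem \ref{positive}.
\end{proof}

\section{Supports and norms of products}

Our upper bounds come from an operator inequality that passes through the product one factor at a time. The use of weighted inequalities on the free product space is inspired by Lehner's work on sums of free operators \cite{Leh}.

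\begin{proposition}\label{barrier}
Let $\cA_1,\dots,\cA_k$ be free over $\cB$ and let $X_j\in\cA_j$. Let $g_j,h_j\in\cB$, $0\leq j\leq k$, be positive and invertible, with $h_k=1$. Suppose that on $L^2(\cA_j)$, for $1\leq j\leq k$,
\begin{equation}\label{two}
X_jh_jX_j^*\leq h_{j-1}P+g_{j-1}^{-1}P^\perp,\qquad X_j^*g_{j-1}X_j\leq g_jP+h_j^{-1}P^\perp.
\end{equation}
Then $\|X_1\cdots X_k\|^2\leq\max\{\|h_0\|,\|g_0^{-1}\|\}$.
\end{proposition}

\begin{proof}
Put $Y_k=1$ and $Y_{j-1}=X_jY_jX_j^*$. We show by downward induction that
\[Y_j\leq h_jP+g_j^{-1}P^\perp\quad\text{on }L^2\big(C^*(\cB,\cA_{j+1},\dots,\cA_k)\big).\]
The case $j=0$ gives the result. For $j=k$ the inequality holds because $P^\perp=0$ on $L^2(\cB)$.

Assume it for some $j\geq1$, and take $\cC_1=\cA_j$ and $\cC_2=C^*(\cB,\cA_{j+1},\dots,\cA_k)$ in Section 2.2. On $L^2(\cC)$ the hypothesis becomes $Y_j\leq h_j(1-Q_2)+g_j^{-1}Q_2$. In the decomposition (\ref{Fock}) this is
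\[Y_j\leq h_j\oplus(D^{-1}\otimes1),\qquad D:=g_jP+h_j^{-1}P^\perp.\]
The second inequality in (\ref{two}) says that $\|g_{j-1}^{1/2}X_jD^{-1/2}\|\leq1$, which is equivalent to $X_jD^{-1}X_j^*\leq g_{j-1}^{-1}$. Using the first inequality as well, we get
\[Y_{j-1}\leq\big(h_{j-1}P+g_{j-1}^{-1}P^\perp\big)\oplus\big(g_{j-1}^{-1}\otimes1\big).\]
The right side is the operator $h_{j-1}P+g_{j-1}^{-1}P^\perp$ on $L^2(\cC)$.
\end{proof}

\begin{corollary}\label{scalar}
Let $0<w\leq1$ and $\lambda_j>0$. If $X_jX_j^*$ and $X_j^*X_j$ are both at most $\lambda_j(P+w^{-1}P^\perp)$ on $L^2(\cA_j)$ for each $j$, then $\|X_1\cdots X_k\|^2\leq\lambda_1\cdots\lambda_k/w$.
\end{corollary}

\begin{proof}
Take $h_j=\lambda_{j+1}\cdots\lambda_k$ and $g_j=w/h_j$.
\end{proof}

\begin{lemma}\label{var}
If $0\leq a\leq L$ and $t>0$, then $a\leq\big(E(a)+\Var(a)/t\big)P+(L+t)P^\perp$.
\end{lemma}

\begin{proof}
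With $v=P^\perp aP$ we have $a\leq E(a)P+v+v^*+LP^\perp$ and $v^*v=\Var(a)P$. Expanding $(v-tP^\perp)^*(v-tP^\perp)\geq0$ gives $v+v^*\leq v^*v/t+tP^\perp$.
\end{proof}

\begin{theorem}\label{amalg}
Let $X_1,\dots,X_k$ be $*$-free over $\cB$ and let $L\geq1$. Suppose that both $a=X_iX_i^*$ and $a=X_i^*X_i$ satisfy $E(a)\leq1$, $\|\Var(a)\|\leq s_i$ and $\|a\|\leq L$. Then, with $V=\sum_is_i$,
\[\|X_1\cdots X_k\|^2\leq\inf_{t>0}\,(L+t)e^{V/t}\leq e(V+L).\]
\end{theorem}

\begin{proof}
By Lemma \ref{var}, Corollary \ref{scalar} applies with $w=1/(L+t)$ and $\lambda_i=e^{s_i/t}$. For the last inequality take $t=V$, or let $t\to0$ if $V=0$.
\end{proof}

We return to measures. Put $D_w=P+wP^\perp$ on $L^2(\mu)$. Then $B_\mu(w)=\|a^{1/2}D_wa^{1/2}\|=\|D_w^{1/2}aD_w^{1/2}\|$, so
\begin{equation}\label{least}
B_\mu(w)=\min\{\lambda:\ a\leq\lambda(P+w^{-1}P^\perp)\}.
\end{equation}

\begin{lemma}\label{B}
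Let $\mu\in\mathcal M$ have variance $s$ and support in $[0,L]$. Put $\rho=\int x(x-1)^2d\mu(x)$ and $B=B_\mu(w)$, where $0<w\leq1$.

i) We have $\max\{1+sw,\,w\ell(\mu)\}\leq B\leq1+(L-1)w$.

ii) If $w=\eta_\mu(z)$ with $0<z<1/\ell(\mu)$, then $B=w/z$. For all other $w$, $B=w\ell(\mu)$.

iii) We have $B(B-1)\geq sw+\rho w^2$. For a two-point law, $(B-1)(B-w\rho/s)=sw$.

iv) If $wL<1$, then $B\leq1+sw+\rho w^2/(1-wL)$.
\end{lemma}

\begin{proof}
i) The operator $a^{1/2}Pa^{1/2}$ is the projection onto the unit vector $\sqrt x$. This gives the upper bound and $B\geq w\|a\|$. Testing on $\sqrt x$ gives $B\geq w(1+s)+1-w$.

ii) If $w=\eta_\mu(z)$, then $\int(1-zx)^{-1}d\mu=1/(1-w)$. By the Cauchy--Schwarz inequality,
\[(1-w)\Big|\int f\,d\mu\Big|^2\leq\int(1-zx)|f|^2d\mu,\]
with equality for $f=(1-zx)^{-1}$. This says that $za\leq w(P+w^{-1}P^\perp)$, with equality on a vector, so $B=w/z$. The remaining values of $w$ lie above the range of $\eta_\mu$ on $(0,1/\ell(\mu))$. For them the claim follows because $B_\mu(w)/w$ is non-increasing and at least $\ell(\mu)$.

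iii) We may assume $s>0$. On the vectors $1$ and $x-1$, the positive form $B(P+w^{-1}P^\perp)-a$ has determinant $(B-1)(Bs/w-\rho)-s^2\geq0$. Together with $B-1\geq sw$, this gives the inequality. For a two-point law these vectors span $L^2(\mu)$, and the determinant vanishes by the minimality in (\ref{least}).

iv) Let $f=c+g$, where $c$ is constant and $\int g\,d\mu=0$. Then
\begin{align*}
\langle af,f\rangle&=|c|^2+2\operatorname{Re}\Big(\bar c\int(x-1)g\,d\mu\Big)+\int x|g|^2d\mu\\
&\leq|c|^2\Big(1+\int\frac{(x-1)^2}{w^{-1}-x}\,d\mu\Big)+\frac1w\int|g|^2d\mu.
\end{align*}
Now use (\ref{least}) and $(w^{-1}-x)^{-1}=w+w^2x/(1-wx)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
The minimum in (\ref{exact}) exists because each $B_{\mu_i}$ is continuous and at least $1$. Take free positive $a_i$ with laws $\mu_i$. Corollary \ref{scalar} with $X_i=a_i^{1/2}$, together with (\ref{least}), shows that $L_k$ is at most this minimum.

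For the converse, let $\mu=\mu_1\boxtimes\dots\boxtimes\mu_k$ and consider the subordination series $\omega_i=\eta_{\mu_i}^{\langle-1\rangle}\circ\eta_\mu$. With $f_i(z)=\eta_{\mu_i}(z)/z$, the multiplicativity of $\Sigma$ gives
\[\omega_1\cdots\omega_k=z\eta_\mu^{k-1},\qquad \omega_i=z\prod_{j\neq i}f_j(\omega_j).\]
The $f_j$ have non-negative coefficients, and by induction on the degree so do the $\omega_i$. Hence the identity $\psi_\mu=\psi_{\mu_i}\circ\omega_i$ may be evaluated, in $[0,\infty]$, at any $z>0$. For $z<1/L_k$ the left side is finite, so $\omega_i(z)\leq1/\ell(\mu_i)$. This inequality is strict because $\omega_i$ is strictly increasing. Lemma \ref{B} ii), at $w=\eta_\mu(z)=\eta_{\mu_i}(\omega_i(z))$, now gives
\[\frac1w\prod_iB_{\mu_i}(w)=\frac{w^{k-1}}{\omega_1(z)\cdots\omega_k(z)}=\frac1z.\]
Letting $z\uparrow1/L_k$ proves (\ref{exact}).

The upper bounds in (\ref{bounds}) follow from Theorem \ref{amalg}. For the lower bound we may assume $s>0$ and put $r=V/s\geq1$. By Lemma \ref{B} i) and concavity of the logarithm, $\prod_iB_{\mu_i}(w)\geq(1+sw)^r$. Therefore
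\[L_k\geq\inf_{w>0}\frac{(1+sw)^r}w=sf(r),\qquad f(r):=\frac{r^r}{(r-1)^{r-1}},\quad f(1)=1.\]
For $r>1$, Jensen's inequality gives
\[f'(r)=e\exp\Big(\int_{r-1}^r\log x\,dx\Big)\int_{r-1}^r\frac{dx}x\geq e.\]
Thus $L_k\geq s(1+e(r-1))=eV-(e-1)s$.

It remains to prove optimality. Fix $V>0$ and $L>1$. For large $k$, let all $\mu_i$ equal the law with mean $1$ and atoms at $L$ and $1-V/(k(L-1))$. Its variance is $s=V/k$, and $\rho/s=L-s/(L-1)\to L$. Let $w_k$ attain the minimum in (\ref{exact}) and put $u_k=k(B_{\mu_1}(w_k)-1)\geq0$. Since
\[\frac{1+u_k}{w_k}\leq\frac{(1+u_k/k)^k}{w_k}=L_k\leq e(V+L),\]
we have $u_k\to u<\infty$ and $w_k\to w>0$ along a subsequence. Lemma \ref{B} iii) gives $u(1-Lw)=Vw$. Hence $t:=1/w-L$ is positive, $u=V/t$, and $L_k\to(L+t)e^{V/t}$ along the subsequence. So the infimum in (\ref{bounds}) cannot be lowered.

Substituting $t=V/u$, this infimum equals $eV+\inf_{u>0}\big(Le^u+V(e^u/u-e)\big)$, which is $eV+eL+o(1)$ as $V\to\infty$. This shows that the coefficient of $L$ is optimal. For the coefficient of $s$, take $k=1$ and $\mu_1=\beta_s$ with $s\to\infty$. Finally, both sides of (\ref{bounds}) are asymptotic to $eV$ when $V\to\infty$ with $L$ fixed.
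\end{proof}

\begin{corollary}\label{fixedk}
Let $\mu_1,\dots,\mu_k\in\mathcal M$ be supported on $[0,L]$, with $\Var(\mu_i)\geq\sigma^2$. Then
\[\Phi_k(\sigma^2)\leq L_k\leq\Phi_k(L-1)<eLk,\qquad
\Phi_k(s):=\begin{cases}(1+s)^k,&(k-1)s\leq1,\\[2pt] \dfrac{sk^k}{(k-1)^{k-1}},&(k-1)s>1.\end{cases}\]
The first two inequalities are attained, and $e$ is optimal in the third.
\end{corollary}

\begin{proof}
We have $\Phi_k(s)=\min_{0<w\leq1}(1+sw)^k/w$. The first two inequalities follow from (\ref{exact}) and Lemma \ref{B} i), with equality for $\mu_i=\beta_{\sigma^2}$ and $\mu_i=\beta_{L-1}$ respectively. For the third, take $w=1/(kL)$. Moreover $\Phi_k(L-1)/(Lk)\to e$ as $k,L\to\infty$.
\end{proof}

\section{Further applications and examples}

\begin{example} (Free Poissons)
The Marchenko--Pastur law has $s=1$ and $(c_{4,0},\dots,c_{4,3})=(1,0,4,8)$. For two such factors, Theorem \ref{main} gives
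\[\kappa_4=\tfrac14(8+2\cdot4\cdot4+2\cdot8)=14,\qquad m_4=\tfrac14(140+2\cdot4\cdot8+2\cdot8)=55.\]
These are the numbers $|NC_2(4)|$ and $|NC^2(4)|$ predicted by (\ref{AV}). Here all free cumulants are positive although (\ref{T}) fails. Thus the threshold is sharp for given variances, but an individual measure may have positive cumulants earlier.
\end{example}

\begin{example} (Free projections)
Consider a product of $k$ free projections of trace $\alpha\in(0,1)$. By Corollary \ref{powers}, all its free cumulants are positive if and only if $\sqrt\alpha\leq(k-1)/(k+1)$. For two projections this means $\alpha\leq1/9$, and for $\alpha=1/2$ it means $k\geq6$.
\end{example}

We next determine when Kargin's limit holds for non-identical factors. Consider a sequence of finite families $\mu_1,\dots,\mu_k\in\mathcal M$ with $V>0$; the index of the family is suppressed. Put $L=\max_i\ell(\mu_i)$, $\rho_i=\int x(x-1)^2d\mu_i$ and $W=\sum_i\rho_i$.

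\begin{theorem}\label{limit}
Suppose that $s/V\to0$. Then $L_k/V\to e$ if and only if
\[W/V^2\to0\qquad\text{and}\qquad\limsup L/V\leq1.\]
If $W/V^2\to0$ and $L/V\to\gamma\in(1,\infty)$, then $L_k/V\to\gamma e^{1/\gamma}$.
\end{theorem}

\begin{proof}
Let $G(\gamma)=\inf\{e^u/u:\ u>0,\ u\gamma<1\}$. This equals $e$ for $\gamma\leq1$ and $\gamma e^{1/\gamma}>e$ for $\gamma>1$. Along any subsequence with $L/V\to\gamma<\infty$, we claim that
\begin{equation}\label{liminf}
\liminf L_k/V\geq G(\gamma).
\end{equation}
For $\gamma\leq1$ this follows from (\ref{bounds}). In general, choose $j$ with $\ell(\mu_j)=L$, so that $B_{\mu_j}(w)\geq\max\{1,wL\}$. Then (\ref{exact}) gives $L_k\geq L$ and
\[L_k\geq\min_{0<w\leq1/L}\frac1w\prod_{i\neq j}(1+s_iw)\geq\min_{0<w\leq1/L}\frac1w\exp\Big(\frac{(V-s)w}{1+s/L}\Big).\]
For $\gamma>1$ we have $s/L\to0$, and putting $w=u/V$ proves (\ref{liminf}).

If also $W/V^2\to0$, then Lemma \ref{B} iv) at $w=u/V$, with $u\gamma<1$, gives $\limsup L_k/V\leq e^u/u$. Hence $L_k/V\to G(\gamma)$. This proves sufficiency and the last assertion.

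Conversely, let $L_k/V\to e$. Then $L/V$ is bounded, and (\ref{liminf}) forces $\limsup L/V\leq1$. Let $w=u/V$ attain the minimum in (\ref{exact}). Once $V\geq2s$ we have
\[L_k/V\geq(1+sw)^{V/s}/u\geq(1+u/2)^2/u,\]
so $u$ stays in a compact subset of $(0,\infty)$. As $\rho_i\leq Ls_i$, the numbers $q_i=s_iw+\rho_iw^2$ tend to zero uniformly in $i$. Lemma \ref{B} iii) then gives $\log B_{\mu_i}(w)\geq(1-o(1))q_i$, also uniformly. Therefore
\[\frac{L_k}V\geq\frac1u\exp\Big((1-o(1))\Big(u+\frac{u^2W}{V^2}\Big)\Big)\geq(e-o(1))\exp\Big(\frac{u^2W}{2V^2}\Big),\]
and so $W/V^2\to0$.
\end{proof}

Our last application concerns linear combinations of products. An element $y$ is $R$-diagonal if its only non-zero $*$-cumulants have even length and alternate between $y$ and $y^*$. Let $y_1,y_2,\dots$ be $*$-free copies of such an element with respect to a faithful trace, with $\tau(yy^*)=1$. For a finite set $I$ of indices and square matrices $\alpha_{\mathbf i}$ of a common size, put
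\[T=\sum_{\mathbf i\in I^k}\alpha_{\mathbf i}\otimes y_{i_1}\cdots y_{i_k},\qquad M_l=(\alpha_{\mathbf{uv}})_{\mathbf u\in I^l,\,\mathbf v\in I^{k-l}}\quad(0\leq l\leq k).\]
Extending \cite{KeSp}, de la Salle \cite{dlS} proved that $\|T\|^2\leq4^{10}\|y\|^4e\sum_l\|M_l\|^2$, and that the factor $4^{10}\|y\|^4$ can be omitted for circular $y$.

\begin{theorem}\label{Haag}
With $K=\max\{1,\Var(yy^*)\}$,
\[\|T\|^2\leq eK\sum_{l=0}^k\|M_l\|^2+e(2+\|y\|)^2\max_l\|M_l\|^2.\]
If $y$ is a Haar unitary, then $\|T\|^2\leq e\sum_l\|M_l\|^2$. For each $y$, the supremum of $\|T\|^2$ over all $I$ and all scalar coefficients with $\sum|\alpha_{\mathbf i}|^2=1$ is $eKk+O(1)$ as $k\to\infty$.
\end{theorem}

\begin{proof}
We first write $T$ as a product of operators that are free with amalgamation. Expand a $*$-moment of the words $y_{i_1}\cdots y_{i_k}$ in free cumulants, and give the letters $y_{i_j}$ and $y_{i_j}^*$ the label $j$. As observed in \cite{KeSp,dlS}, a contributing partition joins only letters with the same label. Indeed, draw unstarred letters as up-steps and starred letters as down-steps, starting at height $0$. The label of a step is the height of its upper end modulo $k$. Consecutive elements of a block are opposite steps separated by a union of balanced blocks, so their upper ends have the same height.

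Consequently the $*$-moments, and hence $\|T\|$, do not change if we replace each word by $y^{(1)}_{i_1}\cdots y^{(k)}_{i_k}$, where all $y^{(j)}_i$ are $*$-free copies of $y$. Let $f_{\mathbf u,\mathbf v}$ be matrix units indexed by the words in $I$ of length less than $k$, and set
\[A_{j,i}=\sum_{\mathbf u\in I^{j-1}}1\otimes f_{\mathbf u,\mathbf ui}\quad(j<k),\qquad A_{k,i}=\sum_{\mathbf u\in I^{k-1}}\alpha_{\mathbf ui}\otimes f_{\mathbf u,\emptyset}.\]
These lie in a matrix algebra $\cB$, and $A_{1,i_1}\cdots A_{k,i_k}=\alpha_{\mathbf i}\otimes f_{\emptyset,\emptyset}$. The algebras $\cA_j=\cB\otimes C^*(1,y_i^{(j)}:i\in I)$ are free with respect to $E=\mathrm{id}\otimes\tau$, and $X_j=\sum_iA_{j,i}\otimes y_i^{(j)}$ satisfy $\|X_1\cdots X_k\|=\|T\|$.

Next we choose the weights. Fix $\varepsilon>0$, let $\Lambda_0=R_k=1$, and define
\[\Lambda_j=\sum_iA_{j,i}^*\Lambda_{j-1}A_{j,i}+\varepsilon,\qquad R_{j-1}=\sum_iA_{j,i}R_jA_{j,i}^*+\varepsilon,\qquad d_l=\|\Lambda_l^{1/2}R_l^{1/2}\|^2.\]
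At $\varepsilon=0$ we have $\Lambda_l=U^*U$ and $R_l=SS^*$, where $U$ is the column of the products $A_{1,i_1}\cdots A_{l,i_l}$ and $S$ is the row of the products $A_{l+1,i_{l+1}}\cdots A_{k,i_k}$. Thus $d_l\to\|US\|^2=\|M_l\|^2$ as $\varepsilon\to0$. Put
\[t=K\sum_ld_l,\qquad\theta_l=1+Kd_l/t,\qquad L=(2+\|y\|)^2\max_ld_l,\]
except that $L=0$ if $y$ is a Haar unitary.

Fix $j$ and write $Z=\Lambda_{j-1}^{1/2}X_jR_j^{1/2}=\sum_iC_i\otimes y_i$, dropping the superscript. Then $E(ZZ^*)=\sum C_iC_i^*\leq d_{j-1}$ and $E(Z^*Z)=\sum C_i^*C_i\leq d_j$. We claim that
\begin{equation}\label{Z}
\begin{aligned}
ZZ^*&\leq\theta_jE(ZZ^*)P+(t+L)\theta_{j-1}\theta_jP^\perp,\\
Z^*Z&\leq\theta_{j-1}E(Z^*Z)P+(t+L)\theta_{j-1}\theta_jP^\perp.
\end{aligned}
\end{equation}
By symmetry it suffices to prove the first inequality.

Suppose that $y$ is not a Haar unitary. Computing the fourth moments gives
\begin{equation}\label{varZ}
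\Var(ZZ^*)=\sum_iC_i\Big(\sum_{r\neq i}C_r^*C_r+\Var(yy^*)C_i^*C_i\Big)C_i^*\leq Kd_jE(ZZ^*).
\end{equation}
Also $\|Z\|^2\leq L$, by the argument for Voiculescu's inequality \cite{Voi98}. Namely, let $Q_i$ project onto the tensors that begin in the algebra of $y_i$. Then $y_i=Q_iy_iQ_i+Q_iy_iQ_i^\perp+Q_i^\perp y_iQ_i$. As the $Q_i$ are orthogonal, the three corresponding parts of $Z$ have norms at most $\|y\|\max_i\|C_i\|$, $\sqrt{d_j}$ and $\sqrt{d_{j-1}}$. Lemma \ref{var} now gives (\ref{Z}).

For Haar unitaries, $K=1$ and the $y_i$ act as the generators of a free group on its $\ell^2$ space. We split $Z$ as in \cite{HP}. Let $q_i$ and $q_i'$ project onto the reduced words that begin with the $i$-th generator and with its inverse, respectively. Then $Z=Z_++Z_-$, where $Z_+=\sum C_i\otimes q_iy_i$ and $Z_-=\sum C_i\otimes y_iq_i'$. Orthogonality gives $Z_-Z_-^*\leq E(ZZ^*)$ and $\|Z_+\|^2\leq d_j$. Since $Z_+=P^\perp Z_+$, we have $Z_+Z_+^*\leq d_jP^\perp$. Hence
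\[ZZ^*\leq\Big(1+\frac{d_j}t\Big)Z_-Z_-^*+\Big(1+\frac t{d_j}\Big)Z_+Z_+^*\leq\theta_jE(ZZ^*)P+\theta_j(d_{j-1}+t)P^\perp,\]
which is (\ref{Z}) with $L=0$.

Conjugating the two inequalities in (\ref{Z}) by $\Lambda_{j-1}^{-1/2}$ and $R_j^{-1/2}$, respectively, we obtain (\ref{two}) for
\[h_j=\theta_{j+1}\cdots\theta_kR_j,\qquad g_j=\frac{\Lambda_j}{(t+L)\theta_j\cdots\theta_k}.\]
Since $\|R_0\|=d_0\leq t\theta_0$, Proposition \ref{barrier} gives
\[\|T\|^2\leq(t+L)\theta_0\cdots\theta_k\leq e(t+L).\]
Letting $\varepsilon\to0$ proves both inequalities of the theorem.

Finally, for scalar coefficients with $\sum|\alpha_{\mathbf i}|^2=1$ we have $\|M_l\|\leq1$, so $\|T\|^2\leq eKk+O(1)$. For the reverse estimate take $T=b_1\cdots b_k$, where $b_j=N^{-1/2}\sum_{i\in I_j}y_i$ and the $I_j$ are disjoint sets of size $N$. The identity in (\ref{varZ}) gives $\Var(b_jb_j^*)=(N-1+\Var(yy^*))/N$, and Theorem \ref{support} gives $\|T\|^2\geq e(k-1)\Var(b_1b_1^*)$. Taking $N=1$ or letting $N\to\infty$ shows that the supremum is at least $eK(k-1)$.
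\end{proof}

\appendix

\section{Proof of Proposition \ref{real}}

We argue by induction on $m$. The constant coefficient $p(0)$ is positive, which settles the case $m=0$.

Let $m\geq1$, so that $p$ is not constant, and put $\lambda(w)=wp'(w)/p(w)$. Since $\lambda(0)=0$ and $\lambda(w_0)\geq m$, there is a first point $w_1\in(0,w_0]$ with $\lambda(w_1)=m$. At this point $\lambda'(w_1)\geq0$.

The zeros $r$ of $p$ are real and lie outside $[0,w_1]$, so $p'/p=\sum_r1/(w-r)$ is decreasing on this interval. It is positive at $w_1$, and therefore $p'>0$ on $[0,w_1]$. By Rolle's theorem all zeros of $p'$ are real. Logarithmic differentiation of $\lambda$ gives
\[\frac{w_1p''(w_1)}{p'(w_1)}=\lambda(w_1)-1+\frac{w_1\lambda'(w_1)}{\lambda(w_1)}\geq m-1.\]
The induction hypothesis thus applies to $p'$ at $w_1$. The coefficients of $p'$ in degrees $0,\dots,m-1$ are positive, and hence so are those of $p$ in degrees $1,\dots,m$. \qed

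\end{document}
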